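\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Exact relation between CPT violation in neutrino masses and mixings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flavour blind CPT violating mass term of size $\mu$ can make the
oscillation parameters of solar neutrinos differ from those of reactor
anti-neutrinos. This model has been studied to first order in $\mu$,
mainly for degenerate masses. Here we solve it exactly, for three
flavours and arbitrary masses and phases, and obtain necessary and
sufficient conditions for it to produce given neutrino and anti-neutrino
parameters. We prove a phase independent inequality that bounds the
differences in the solar mass-squared splitting and mixing angle
together, and extend it to all flavour textures. Explicit solutions
reach the flavour blind bound, or come within about $6\%$ of it, for
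degenerate masses. A companion bound on the splitting alone is reached
within $0.3\%$ for any spectrum. The value of $\mu$ needed in the
original benchmark falls by a factor of three. Contrary to an earlier
conclusion, a flavour blind term can also split the atmospheric
mass-squared difference by a factor of two while the solar splitting and
all three mixing angles stay exactly CPT symmetric.
\end{abstract}

\maketitle

\section{Introduction}

The JUNO experiment has measured the solar oscillation parameters of
anti-neutrinos to be
$\overline\Delta_{21}=(7.388\pm0.078)\times10^{-5}$ eV$^2$ and
$\sin^2\overline\theta_{12}=0.3036\pm0.0064$ \cite{juno}. For neutrinos,
solar data give $\Delta_{21}=6.10^{+0.95}_{-0.81}\times10^{-5}$ eV$^2$
and $\sin^2\theta_{12}=0.306\pm0.013$ \cite{sk}. The two splittings
differ by $1.3\times10^{-5}$ eV$^2$, which is less than $1.5\sigma$.
JUNO, Hyper-Kamiokande and DUNE together could reach $3\sigma$
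sensitivities of $8\times10^{-6}$ eV$^2$ to the difference in
$\Delta_{21}$ and $0.011$ to the difference in $\sin^2\theta_{12}$
\cite{bmtt}. For the larger splitting, ref.~\cite{bmtt} quotes
$|\Delta_{31}-\overline\Delta_{31}|<2.5\times10^{-4}$ eV$^2$, and
an improvement by an order of magnitude is expected \cite{ngoc}. To interpret
such tests one must know how large a CPT violating mass is needed for a
given signal.

We study the model of Koranga, Narayan and Uma Sankar \cite{kns06,kns09}.
The mass matrices of neutrinos and anti-neutrinos are
\begin{equation}
A=M+\mu\lambda,\qquad B=M-\mu\lambda,\qquad
\lambda=3uu^T,\qquad u=\tfrac{1}{\sqrt3}(1,1,1)^T,
\label{model}
\end{equation}
where $M$ is complex symmetric. Every entry of $\lambda$ equals one. If
the CPT violating term comes from a scale $M_X$, one expects
$\mu\sim v^2/M_X$ with $v=174$ GeV. At the Planck scale this is
$2.5\times10^{-6}$ eV. Such masses lie outside local Lorentz invariant
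field theory \cite{greenberg,bl}, and we take eq.~(\ref{model}) as a
phenomenological definition.

The first order formalism for this perturbation is due to Vissani,
Narayan and Berezinsky \cite{vnb}. The importance of the flavour phases of
$M$ was noted there and in refs.~\cite{kns06,dgr}. Ref.~\cite{kns09} set
these phases to zero and assumed tribimaximal mixing with a common mass
of 2 eV. It found that the solar and KamLAND best fits of the time
require $\mu>3\times10^{-6}$ eV. It also concluded that a flavour blind
term cannot give large CPT violation in $\Delta_{31}$ without an
unacceptable effect on $\Delta_{21}$. Recent work on the model keeps the
first order treatment with degenerate masses \cite{kf}. Here we remove
these approximations. We invert eq.~(\ref{model}) exactly, bound its
effect over all phases, and construct mass matrices that show how sharp
the bounds are.

\section{Calculation}

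Oscillations are governed by $H=A^\dagger A=U\,{\rm diag}(m_i^2)U^\dagger$
and $\overline H=B^\dagger B=\overline U\,{\rm diag}(\overline m_i^2)
\overline U^\dagger$. Anti-neutrinos propagate with $\overline H^*$, so
CPT invariance means $\overline H=H$. We assume the same mass ordering in
both sectors. The change $(A,B)\to(-A,-B)$ reverses the sign of $\mu$
and leaves $H$ and $\overline H$ unchanged, so we take $\mu>0$. We write
\begin{equation}
\epsilon=6\mu,\qquad D=H-\overline H,\qquad K=\tfrac12(H+\overline H).
\end{equation}
With no approximation,
\begin{equation}
D=\epsilon\,(uu^TM+M^\dagger uu^T),\qquad
K=M^\dagger M+\tfrac14\epsilon^2uu^T .
\label{DK}
\end{equation}

We first solve these equations for $M$ and $\mu$. The form $D$ vanishes
on the plane orthogonal to $u$. Evaluating it on differences of flavour
basis vectors shows that this is equivalent to four sum rules,
\begin{equation}
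D_{\alpha\alpha}+D_{\beta\beta}=2\,{\rm Re}\,D_{\alpha\beta}
\quad(\alpha\ne\beta),\qquad
{\rm Im}\,(D_{e\mu}+D_{\mu\tau}+D_{\tau e})=0 .
\label{sumrules}
\end{equation}
Next we pass to a basis in which $M$ is tridiagonal, a standard device in
inverse eigenvalue problems \cite{bg}. Choose an orthonormal basis
$(e_1=u,e_2,e_3)$ in which $D_{13}=0$, $D_{12}\ge0$ and $K_{13}\ge0$.
Under a unitary change of basis $Q$, the mass matrices transform as
$M\to Q^TMQ$. Eq.~(\ref{DK}) gives $D_{11}=2\epsilon\,{\rm Re}\,M_{11}$
and $D_{1j}=\epsilon M_{1j}$ for $j=2,3$. If $D_{12}=0$, then $u$ is a
common eigenvector of $H$ and $\overline H$, and only its mass differs
between the two sectors. Otherwise suppose for the moment that
$K_{13}>0$, and define
\begin{equation}
\xi=\frac{K_{12}}{D_{12}},\qquad \gamma=\frac{K_{13}}{D_{12}},\qquad
\chi=\frac{K_{23}}{\gamma},\qquad \zeta=D_{11}+iY,
\end{equation}
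where $Y=2\epsilon\,{\rm Im}\,M_{11}$. The elements of $D$ and the
off-diagonal elements of $K$ are reproduced if and only if
\begin{equation}
\begin{aligned}
&M_{11}=\frac{\zeta}{2\epsilon},\qquad M_{12}=\frac{D_{12}}{\epsilon},
\qquad M_{13}=0,\qquad M_{23}=\epsilon\gamma,\\
&M_{22}=\epsilon\xi-M_{11}^*,\qquad
M_{33}=\frac{\chi}{\epsilon}-M_{22}^* .
\end{aligned}
\label{Msol}
\end{equation}
We substitute these in the diagonal elements of $K$. The terms quadratic
in $Y$ cancel in $K_{11}-K_{22}$ and in $K_{22}-K_{33}$, leaving
\begin{align}
{\rm Re}(\xi\zeta)-\epsilon^2\left(|\xi|^2+\gamma^2-\tfrac14\right)
&=K_{11}-K_{22},\label{E1}\\
{\rm Re}(\chi\zeta^*)+\epsilon^2\left[K_{22}-K_{33}
-2\,{\rm Re}(\xi\chi)\right]&=D_{12}^2-|\chi|^2 .\label{E2}
\end{align}
Both equations are linear in $Y$ and $\epsilon^2$. The one remaining
equation fixes the absolute mass scale,
\begin{equation}
4\epsilon^2K_{11}=D_{11}^2+4D_{12}^2+Y^2+\epsilon^4 .
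\label{E3}
\end{equation}

Oscillation data determine each of $H$ and $\overline H$ up to a
rephasing of flavours and a multiple of the identity. Hence \emph{the
model reproduces a given set of oscillation parameters if and only if the
phases and the relative shift can be chosen so that
eq.~(\ref{sumrules}) holds and eqs.~(\ref{E1}) and (\ref{E2}) have a real
solution with $\epsilon^2>0$.} The whole matrix $M$, with its absolute
masses and Majorana phases, is then given by eq.~(\ref{Msol}). The
criterion changes simply when $K_{13}=0$. Then $M_{23}=0$, so $K_{23}$
must vanish and $e_3$ is a common eigenvector. Its mass $|M_{33}|$ can be
chosen freely, and eq.~(\ref{E2}) is dropped.

We apply this last case to the solar sector, with $\nu_3=e_3$. From here
on $\Delta=\Delta_{21}$ and $\theta=\theta_{12}$. On the plane orthogonal
to $\nu_3$ we write
\begin{equation}
H={\rm const}+\tfrac12{\bf h}\cdot\boldsymbol\sigma,\qquad
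\overline H={\rm const}+\tfrac12\overline{\bf h}\cdot\boldsymbol\sigma,
\qquad uu^\dagger=\tfrac12(1+{\bf n}\cdot\boldsymbol\sigma).
\end{equation}
The axes are chosen so that the projection of $\nu_e$ has Bloch vector
$-\hat{\bf z}$. Then ${\bf h}$ has length $\Delta$ and polar angle
$2\theta$, and similarly for $\overline{\bf h}$. The condition
$|u_e|^2=1/3$ becomes
\begin{equation}
n_z=\cos2\theta_u,\qquad \sin^2\theta_u=\frac{1}{3\cos^2\theta_{13}} .
\label{nz}
\end{equation}

Any unit vector ${\bf n}$ obeying eq.~(\ref{nz}) can be completed to a
flavour blind model. To see this, project $u$ and $\nu_3$ on the plane
orthogonal to $\nu_e$. The normalised projections have squared overlap
$\frac12\tan^2\theta_{13}$. On the Bloch sphere of this plane, choose
$\nu_\mu$ perpendicular to the projection of $u$, and $\nu_\tau$ opposite
to $\nu_\mu$. Then $|u_\mu|^2=|u_\tau|^2=1/3$, and the flavour phases can
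be chosen to make $u$ real and positive. As $\nu_\mu$ moves round its
circle, $\cos2\theta_{23}$ takes every value with
$\cos^22\theta_{23}\le\tan^2\theta_{13}(2-\tan^2\theta_{13})$. For the
measured $\theta_{13}$ this covers $0.40\le\sin^2\theta_{23}\le0.60$.
Both $\theta_{13}$ and $\theta_{23}$ are CPT symmetric in these models.
The Dirac phases are outputs of the construction.

Let ${\bf d}={\bf h}-\overline{\bf h}$ and
${\bf k}=({\bf h}+\overline{\bf h})/2$. Then
$D_{11}={\bf n}\cdot{\bf d}$, $2D_{12}=|{\bf n}\times{\bf d}|$ and
$K_{11}-K_{22}={\bf n}\cdot{\bf k}$. Also $2K_{12}=k_1-ik_2$, where axis
1 lies along the part of ${\bf d}$ perpendicular to ${\bf n}$, and
axes 1, 2 and ${\bf n}$ are right handed. Multiplying eq.~(\ref{E1}) by
$|{\bf n}\times{\bf d}|^2$, and rewriting eq.~(\ref{E3}), we obtain
\begin{align}
Y\,{\bf n}\cdot({\bf h}\times\overline{\bf h})
&=({\bf n}\cdot{\bf k})|{\bf d}|^2-({\bf n}\cdot{\bf d})({\bf k}\cdot{\bf d})
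+36\mu^2({\bf n}\times{\bf h})\cdot({\bf n}\times\overline{\bf h}),
\label{Y}\\
|{\bf d}|^2+Y^2&=144\,\mu^2\,(m_u^2-9\mu^2).
\label{exact}
\end{align}
Here $m_u^2=u^\dagger Ku$ lies between $(m_1^2+\overline m_1^2)/2$ and
$(m_2^2+\overline m_2^2)/2$. When ${\bf h}$ and $\overline{\bf h}$ have
the same azimuth, $|{\bf d}|$ takes its least value $d$, given by
\begin{equation}
d^2=(\Delta-\overline\Delta)^2
+4\Delta\overline\Delta\sin^2(\theta-\overline\theta).
\label{defd}
\end{equation}
Thus CPT violation in the splitting and in the angle enters through a
single observable $d$.

We now bound $d$ for an arbitrary $M$, no longer assuming that $\nu_3$ is
orthogonal to $u$. We use Mirsky's inequality \cite{mirsky}: the ordered
singular values of two matrices $X$ and $X'$ satisfy
$\sum_i|\sigma_i-\sigma_i'|\le\|X-X'\|_1$, where $\|\cdot\|_1$ is the sum
of the singular values. Since $\|A-B\|_1=\epsilon$, it gives at once
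\begin{equation}
|\Delta-\overline\Delta|\le6\mu\,(m_2+\overline m_2).
\label{massbound}
\end{equation}
To include the angle, define the gaps $s=m_2-m_1$ and
$g=\min_{i=1,2}|m_3-m_i|$, and let
$r=\max(s/g,\overline s/\overline g)$. We assume
\begin{equation}
r\le\tfrac14,\qquad \theta_{13},\overline\theta_{13}\le\tfrac14\ {\rm rad},
\qquad \epsilon\le\min(s,\overline s).
\label{hyp}
\end{equation}
The measured parameters satisfy the first two conditions for either
ordering and any lightest mass. The ratio $r$ is at most $0.21$, and is
about $0.03$ for degenerate masses.

Consider the path $B+t\epsilon uu^T$, $0\le t\le1$, which joins $B$ to
$A$. Every point of it is within $\epsilon/2$ of one end in the norm
$\|\cdot\|_1$. Let $s_0$ and $g_0$ be the gaps at that end. Mirsky's
inequality gives
\begin{equation}
\tfrac12s_0\le s(t)\le\tfrac32s_0,\qquad g(t)\ge\tfrac78g_0 .
\label{gaps}
\end{equation}
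The masses therefore never cross, and the splittings and angles are
continuous and piecewise smooth in $t$. At each $t$, write the mass
matrix as $U^*{\rm diag}(m_i)U^\dagger$ (the Takagi factorisation
\cite{hj}). Put $z=U^Tu$ and $\rho^2=|z_1|^2+|z_2|^2=1-|z_3|^2$. In the
mass basis the derivative of $H(t)$ is
\begin{equation}
G_{ij}=\epsilon\,(m_iz_iz_j+m_jz_i^*z_j^*).
\label{G}
\end{equation}
This is the first order expression of ref.~\cite{vnb}, which is exact as a
derivative. It implies $|G_{i3}|\le\epsilon(m_i+m_3)|z_i||z_3|$. The upper
$2\times2$ block of $G$ has the form $yw^\dagger+wy^\dagger$, with
$y_i=z_i^*$ and $w_i=\epsilon m_iz_i$. Its eigenvalues differ by at most
$2|y||w|$, so
\begin{equation}
(G_{22}-G_{11})^2+4|G_{12}|^2\le(2\epsilon m_2\rho^2)^2 .
\label{block}
\end{equation}

These estimates are unchanged when we rephase the eigenvectors to make
$U_{ei}\ge0$. In that convention
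$d|U_{ej}|/dt=\sum_{i\ne j}U_{ei}\,{\rm Re}\,G_{ij}/(m_j^2-m_i^2)$. It
follows that $\dot\Delta=G_{22}-G_{11}$ and
\begin{align}
\dot\theta&=\frac{{\rm Re}\,G_{12}}{\Delta}+\tan\theta_{13}\left[
\frac{\cos\theta\,{\rm Re}\,G_{23}}{m_2^2-m_3^2}
-\frac{\sin\theta\,{\rm Re}\,G_{13}}{m_1^2-m_3^2}\right],\label{thdot}\\
\dot\theta_{13}&=\frac{\cos\theta\,{\rm Re}\,G_{13}}{m_3^2-m_1^2}
+\frac{\sin\theta\,{\rm Re}\,G_{23}}{m_3^2-m_2^2}.
\end{align}
By the Cauchy--Schwarz inequality, $\dot\theta_{13}$ and the square
bracket in eq.~(\ref{thdot}) are both at most $\epsilon\rho|z_3|/g$ in
modulus. Eqs.~(\ref{hyp}) and (\ref{gaps}) then give
$|\dot\theta_{13}|\le\epsilon/2g\le1/7$. Hence
$\theta_{13}(t)\le\frac14+\frac1{14}$ and $\tan\theta_{13}(t)<1/3$ along
the whole path. Define $\eta=2s\tan\theta_{13}/g$, so that
$\eta\le8r/7$. Using eq.~(\ref{block}) and $\Delta\le2m_2s$, we find
\begin{equation}
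\sqrt{\dot\Delta^2+4\Delta^2\dot\theta^2}
\le2\epsilon m_2\left(\rho^2+\eta\rho|z_3|\right)
\le2\epsilon m_2\left(1+\frac{\eta^2}{4}\right)
\le2\epsilon m_2\left(1+\frac{r^2}{3}\right).
\label{speed}
\end{equation}
The left side is the speed of the point
$\Delta(\sin2\theta,\cos2\theta)$, whose end positions are a distance $d$
apart. Since $|\dot m_2|\le\epsilon$, the average of $m_2(t)$ is at most
$(m_2+\overline m_2)/2+\epsilon/4$. Integrating, we get the bound
\begin{equation}
\sqrt{(\Delta-\overline\Delta)^2
+4\Delta\overline\Delta\sin^2(\theta-\overline\theta)}
\;\le\;6\mu\,(m_2+\overline m_2+3\mu)\left(1+\frac{r^2}{3}\right).
\label{main}
\end{equation}
It holds to all orders in $\mu$ and for all values of the phases.

The last condition in eq.~(\ref{hyp}) may be replaced by the observable
condition $d\le\frac12\min(\Delta,\overline\Delta)$. Indeed, if
eq.~(\ref{main}) then failed, we would have
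$\epsilon<d/m_2\le\Delta/2m_2\le s$, and likewise
$\epsilon<\overline s$. The proof above would apply, which is a
contradiction.

The bounds extend to any complex symmetric $\lambda$. The Takagi
factorisation writes $2\mu\lambda=\sum_k\epsilon_ku_ku_k^T$, with unit
vectors $u_k$ and $\sum_k\epsilon_k=2\mu\|\lambda\|_1$. Our estimates used
only $|u|=1$, and the derivatives are linear in the perturbation. So
eqs.~(\ref{massbound}) and (\ref{main}) hold with
$\mu\to\mu\|\lambda\|_1/3$, also in eq.~(\ref{hyp}). For every texture
with $|\lambda_{\alpha\beta}|\le1$ we have $\|\lambda\|_1\le3\sqrt3$, and
the bounds weaken by no more than the replacement $\mu\to\sqrt3\mu$.

We next show that flavour blind matrices reach these bounds. Take
$\theta\ne\overline\theta$, and put ${\bf h}$ and $\overline{\bf h}$ in
the $xz$ plane with equal azimuths. Let
\begin{equation}
c=\frac{|\Delta\cos2\theta-\overline\Delta\cos2\overline\theta|}{d},
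\qquad \hat{\bf z}=c\,\hat{\bf d}+\sqrt{1-c^2}\,\hat{\bf t},
\end{equation}
where $\hat{\bf d}=\pm{\bf d}/d$ and $\hat{\bf t}$ is a unit vector
perpendicular to it. Write
${\bf n}=n_d\hat{\bf d}+n_t\hat{\bf t}+n_y\hat{\bf y}$. The first two
terms on the right of eq.~(\ref{Y}) add up to $d^2n_tk_t$. The coefficient
of $Y$ has modulus
$|n_yk_t|d=|n_y\sin2(\theta-\overline\theta)|\Delta\overline\Delta$. So
for $n_y\neq0$ there is a solution for every $\mu$, and it has
\begin{equation}
|Y|\le d\left|\frac{n_t}{n_y}\right|
+\frac{36\mu^2}{|n_y\sin2(\theta-\overline\theta)|}.
\label{Ybound}
\end{equation}
If $c>n_z$ we choose $n_d=n_z/c$ and $n_t=0$. If $c<n_z$ we choose
$n_d=c/n_z$ and $n_t=(n_z^2-c^2)/(n_z\sqrt{1-c^2})$, for which
$n_t^2/n_y^2=(n_z^2-c^2)/(1-n_z^2)$. Both choices obey eq.~(\ref{nz}),
and the case $c=n_z$ follows as a limit. Now let $\mu\to0$ at fixed
oscillation parameters. The masses become degenerate, and
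eq.~(\ref{exact}) gives
\begin{equation}
12\mu\,m_2\to Fd,\qquad
F=\max\left\{1,\sqrt{\frac{1-c^2}{1-n_z^2}}\right\}\le\frac{3}{\sqrt8}=1.061 .
\label{F}
\end{equation}
Apart from the factor $1+r^2/3\simeq1.0003$, eq.~(\ref{main}) is therefore
attained in this limit whenever $c>n_z$. This covers $79\%$ of the
directions of ${\bf d}$. In the other directions it is reached within the
factor $F$.

A second family works for any spectrum. Take ${\bf n}$ in the $xz$ plane
too, at polar angle $2\theta_u$ and on the same side as ${\bf h}$, with
$|\theta_u-\theta|<45^\circ$. On the solar plane let $A=\sqrt H$, which is
real, and $B=A+\epsilon uu^T$. The sign of $\mu$ is immaterial, as noted
above. Then $B=\sqrt{\overline H}$. Comparing traces and traceless parts
gives $\overline m_1+\overline m_2=m_1+m_2+\epsilon$ and
\begin{equation}
\overline s\sin2(\theta_u-\overline\theta)=s\sin2(\theta_u-\theta),\qquad
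\epsilon=\overline s\cos2(\theta_u-\overline\theta)-s\cos2(\theta_u-\theta).
\label{real}
\end{equation}
The angle $\overline\theta$ lies between $\theta$ and $\theta_u$. Hence
$\overline s^2-s^2\ge\epsilon(s+\overline s)\cos2(\theta_u-\theta)$.
Substituting in
$2(\overline\Delta-\Delta)=(\overline s-s)(m_1+m_2+\overline m_1+\overline m_2)
+\epsilon(s+\overline s)$, we get
\begin{equation}
\overline\Delta-\Delta\ge6\mu\,(m_2+\overline m_2)\cos2(\theta_u-\theta).
\label{realbound}
\end{equation}
The measured angles give $\theta_u-\theta=2.1^\circ$, so the cosine is
$0.997$. Eq.~(\ref{massbound}) is thus optimal within $0.3\%$ for every
value of the lightest mass.

Finally we consider the larger splitting, and now make $\nu_2$ the common
eigenvector $e_3$. Take a mixing matrix $U$, rephase its rows so that the
second column is real, and set $\overline U=U^*$. All mixing angles then
agree, and the Dirac phases obey $\overline\delta=-\delta$. For the
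measured angles the three $|U_{\alpha2}|$ are the sides of a triangle. So
there is a vector $u$ orthogonal to $\nu_2$ with $|u_\alpha|=1/\sqrt3$,
and a common rephasing of flavours turns it into the $u$ of
eq.~(\ref{model}). Before that rephasing, choose a real orthonormal basis
of the plane orthogonal to $\nu_2$ whose second vector has no $\nu_e$
component. In this basis
\begin{equation}
u\propto(1,Te^{i\phi}),\qquad e_2\propto(-T,e^{i\phi}),\qquad
\nu_3\propto(\tau e^{i\psi},1),\qquad
\overline\nu_3\propto(\tau e^{-i\psi},1),
\end{equation}
with $T^2=2-3|U_{e2}|^2$ and $\tau=|U_{e3}/U_{e1}|$. Therefore
$\nu_3\propto x^*u+e_2$ and $\overline\nu_3\propto\overline x^*u+e_2$,
where
\begin{equation}
x^*=\frac{T+\tau e^{i(\phi+\psi)}}{1-T\tau e^{i(\phi+\psi)}}
\end{equation}
and $\overline x$ follows from $\psi\to-\psi$. For any $q>0$ we look for a
solution which, in the basis $(u,e_2)$, has
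\begin{equation}
H=m_1^2+q\begin{pmatrix}|x|^2&x^*\\x&1\end{pmatrix},\qquad
\overline H=m_1^2+q\begin{pmatrix}|\overline x|^2&\overline x^*\\
\overline x&1\end{pmatrix}.
\end{equation}
Here $D_{22}=0$, as required, so only eq.~(\ref{E1}) has to be solved.

For $x\ne\overline x$, rephase $e_2$ to make $x-\overline x>0$. Then
${\rm Im}\,\xi=-{\rm Im}\,x/(x-\overline x)$. If ${\rm Im}\,x\ne0$,
eq.~(\ref{E1}) can be solved for $Y$ at any $\mu$. If ${\rm Im}\,x=0$,
then $Y$ is free and the equation reduces to
\begin{equation}
\epsilon^2=q\,(x-\overline x)^2\,\frac{1+x\overline x}{x\overline x}.
\label{epsatm}
\end{equation}
This is positive. Before the rephasing, $x$ and $\overline x$ both have
arguments within $\arcsin(\tau/T)+\arcsin(T\tau)\simeq21^\circ$ of zero,
so they cannot have opposite signs after it. A solution therefore always
exists. Eq.~(\ref{E3}) fixes $m_1$, and we choose
$|M_{33}|^2=m_1^2+\Delta$. Since $\Delta_{31}=q(1+|x|^2)$ and
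$\overline\Delta_{31}=q(1+|\overline x|^2)$, we obtain, exactly,
\begin{equation}
\overline\Delta_{21}=\Delta_{21},\qquad
\overline\theta_{ij}=\theta_{ij},\qquad
\frac{\Delta_{31}}{\overline\Delta_{31}}
=\left|\frac{1-T\tau e^{i(\phi-\psi)}}{1-T\tau e^{i(\phi+\psi)}}\right|^2 .
\label{atm}
\end{equation}

\section{Results}

We begin with the benchmark of ref.~\cite{kns09}. It has
$\Delta=6\times10^{-5}$ eV$^2$, $\overline\Delta=8\times10^{-5}$ eV$^2$,
$\theta_{13}=0$, $\theta_{23}=45^\circ$ and a common mass of 2 eV. The
angles $\theta$ and $\overline\theta$ lie $2^\circ$ below and above the
tribimaximal value. These inputs give $d=2.22\times10^{-5}$ eV$^2$,
$c=0.115$, $n_z=1/3$ and $F=1.054$. The last term of eq.~(\ref{Ybound}) is
about $10^{-5}d$. Writing $\mu=p\times10^{-6}$ eV, eqs.~(\ref{main}) and
(\ref{F}) place the smallest possible $p$ in the range
\begin{equation}
0.92<p_{\rm min}<0.98 .
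\end{equation}
The condition $p>3$ of ref.~\cite{kns09} is thus lowered by a factor of
three, and no choice of phases can lower it by more than a further $6\%$.

For present data we use the best fits quoted in the introduction, with
$\sin^2\theta_{13}=0.0222$. They give $d=1.29\times10^{-5}$ eV$^2$,
$c=0.42$ and $n_z=0.318$, so that $F=1$. Table~\ref{tab} lists the
smallest $\mu$ allowed by eq.~(\ref{massbound}). Each entry is reached
within $0.3\%$ by the solution of eq.~(\ref{real}). That solution has
$\sin^2\overline\theta-\sin^2\theta$ between $0$ and about $0.006$, consistent
with the measured $-0.002\pm0.014$. At the Planck value of $\mu$, the best
fits can be reproduced for masses down to $0.43$ eV, and no lower. This is
just under the KATRIN limit of $0.45$ eV \cite{katrin}.

\begin{table}[h]
\begin{tabular}{lccc}
\hline
Spectrum & $(m_2+\overline m_2)/2$ (eV) & smallest $\mu$ (eV) &
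largest $v^2/\mu$ (GeV)\\
\hline
Degenerate & 0.45 & $2.4\times10^{-6}$ & $1.3\times10^{19}$\\
Inverted, $m_3\simeq0$ & 0.05 & $2.1\times10^{-5}$ & $1.4\times10^{18}$\\
Normal, $m_1\simeq0.03$ eV & 0.03 & $3.6\times10^{-5}$ & $8\times10^{17}$\\
Normal, $m_1\simeq0$ & 0.0082 & $1.3\times10^{-4}$ & $2.3\times10^{17}$\\
\hline
\end{tabular}
\caption{The flavour blind CPT violating mass needed for
$\overline\Delta-\Delta=1.29\times10^{-5}$ eV$^2$.}
\label{tab}
\end{table}

The cosmological limit $\sum m_i<0.12$ eV \cite{planck} implies
$m_2<0.06$ eV. For $\mu=2.5\times10^{-6}$ eV, eq.~(\ref{main}) then gives
\begin{equation}
d<1.9\times10^{-6}\ {\rm eV}^2\ \ \mbox{(flavour blind)},\qquad
d<3.2\times10^{-6}\ {\rm eV}^2\ \ \mbox{(any $|\lambda_{\alpha\beta}|\le1$)}.
\end{equation}
At this $\mu$, no choice of phases or of such a texture can produce the
present difference of best fits. Nor can it reach the projected
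sensitivity of $8\times10^{-6}$ eV$^2$ in the splitting.

The mixing angle is the better probe. By eq.~(\ref{defd}), the projected
sensitivity of $0.011$ in $\sin^2\theta$ corresponds to
$d=1.8\times10^{-6}$ eV$^2$, which is four times smaller. Take the
inverted ordering, with $m_2=0.05$ eV and $\Delta=\overline\Delta$. Then
$c=0.92$, and eq.~(\ref{Ybound}) gives $|Y|<0.01\,d$, so the bound is
reached. At the Planck value of $\mu$ this gives
$|\sin^2\theta-\sin^2\overline\theta|=0.009$, close to the projected
sensitivity. A spectrum allowed by cosmology can therefore give an effect
near the edge of observability.

For the larger splitting, the measured angles give $T=1.053$ and
$\tau=0.181$. At $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$, both
$\phi$ and $\psi$ equal $\pm90^\circ$. Eq.~(\ref{atm}) then gives the
ratio
\begin{equation}
\frac{\Delta_{31}}{\overline\Delta_{31}}
=\left(\frac{1+T\tau}{1-T\tau}\right)^2=2.16
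\end{equation}
or its inverse. In the first case $x=1.524$ and $\overline x=0.733$. With
$q=1.03\times10^{-3}$ eV$^2$ and $Y=0$, eqs.~(\ref{epsatm}) and
(\ref{E3}) give $\mu=5.8\times10^{-3}$ eV and $m_1=8\times10^{-3}$ eV. The
splittings are $\Delta_{31}=3.4\times10^{-3}$ eV$^2$ and
$\overline\Delta_{31}=1.6\times10^{-3}$ eV$^2$, while
$\Delta_{21}=\overline\Delta_{21}$. This is a counterexample to the
conclusion of ref.~\cite{kns09} that a difference of order $10^{-3}$
eV$^2$ rules out a flavour blind $\lambda$. So large a difference is
excluded by the direct limit on $|\Delta_{31}-\overline\Delta_{31}|$. But
the ratio in eq.~(\ref{atm}) tends continuously to one as
$\sin\delta\to0$, so every smaller difference is realised as well.

\section{Conclusions}

The flavour blind model of CPT violation can be inverted exactly. Four sum
rules and two linear equations decide whether it produces given
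oscillation parameters, and they determine the mass matrix when it does.
In the solar sector, the differences in the splitting and in the angle
combine into one observable $d$, which cannot exceed $12\mu m_2$ beyond the
small corrections in eq.~(\ref{main}). A Planck scale term can account
for the present best fits only for masses near the KATRIN limit. For
masses allowed by cosmology, its effect is best sought in $\theta_{12}$.

Our statements of optimality leave the Dirac phases free, and we have not
imposed limits from neutrinoless double beta decay. Such further
constraints can only raise the required $\mu$. For a normal hierarchical
spectrum with a sizeable difference in $\theta_{12}$, eq.~(\ref{main})
holds, but we have not shown that it is optimal. Our numbers are
evaluations at published best fits, and the present difference between
those fits is not evidence for CPT violation.

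CPT symmetry in the solar sector does not forbid a large flavour blind
term. For suitably aligned phases, the term leaves $\Delta_{21}$ and all
mixing angles symmetric and appears only in $\Delta_{31}$ and $\delta$.
Tests of CPT in the solar and atmospheric sectors therefore give
independent information even in this simplest model.

\begin{thebibliography}{99}
\bibitem{juno} JUNO Collaboration, T. Adam {\it et al.}, arXiv:2609.37895.
\bibitem{sk} Super-Kamiokande Collaboration, K. Abe {\it et al.},
Phys. Rev. D {\bf 109}, 092001 (2024).
\bibitem{bmtt} G. Barenboim, P. Mart\'{\i}nez-Mirav\'e, C. A. Ternes and
M. T\'ortola, arXiv:2305.06384.
\bibitem{ngoc} T. V. Ngoc, S. Cao and P. T. Quyen, arXiv:2601.07269.
\bibitem{kns06} B. S. Koranga, M. Narayan and S. Uma Sankar,
arXiv:hep-ph/0607274.
\bibitem{kns09} B. S. Koranga, M. Narayan and S. Uma Sankar,
arXiv:0912.5005.
\bibitem{greenberg} O. W. Greenberg, Phys. Rev. Lett. {\bf 89}, 231602
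(2002).
\bibitem{bl} G. Barenboim and J. Lykken, Phys. Lett. B {\bf 554}, 73
(2003).
\bibitem{vnb} F. Vissani, M. Narayan and V. Berezinsky, Phys. Lett. B
{\bf 571}, 209 (2003).
\bibitem{dgr} A. Dighe, S. Goswami and W. Rodejohann,
arXiv:hep-ph/0612328.
\bibitem{kf} B. S. Koranga and B. W. Farooq, arXiv:2603.28841.
\bibitem{bg} D. Boley and G. H. Golub, Inverse Problems {\bf 3}, 595
(1987).
\bibitem{mirsky} L. Mirsky, Quart. J. Math. {\bf 11}, 50 (1960).
\bibitem{hj} R. A. Horn and C. R. Johnson, {\it Matrix Analysis}, 2nd ed.
(Cambridge University Press, 2013), Sec.~4.4.
\bibitem{katrin} KATRIN Collaboration, M. Aker {\it et al.},
arXiv:2406.13516.
\bibitem{planck} Planck Collaboration, N. Aghanim {\it et al.},
Astron. Astrophys. {\bf 641}, A6 (2020).
\end{thebibliography}

\end{document}
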